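# A Short Proof of the Exact Exponents for Concentration and Isoperimetry in Product Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Yu's variational formulas for the concentration exponent and the isoperimetric exponent of product measures on Polish spaces. The hard part is the upper bound on the isoperimetric exponent. Its known proof applies the inherently typical subset lemma on a finite alphabet and then passes to compact and to Polish spaces. We work directly on the given space, using a Lagrange multiplier chosen by the pigeonhole principle and one sequential coupling. The bounds obtained from explicit sets all follow from a single compactness argument. No continuity of the cost beyond lower semicontinuity is needed, and the hypotheses of bounded cost or compact support are relaxed to a moment condition.

## I. Introduction

A set of fixed positive probability in a high-dimensional product space typically fills almost the whole space after a small enlargement. Information theorists know this through the blowing-up lemma [1], for which Marton [13] found a proof based on relative entropy and coupling. Talagrand [14] developed a broad theory of such inequalities. For sets of probability $1/2$, the sharp exponential rate was found by Alon, Boppana, and Spencer [4] and by Gozlan and Léonard [11].

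When the set is exponentially small, its enlargement may be exponentially small too. Ahlswede and Zhang [3] determined the rate in this regime for finite alphabets, using the inherently typical subset lemma of Ahlswede, Yang, and Zhang [2]. Yu [17] treated both regimes on Polish spaces and later applied the isoperimetric formula to perimeters on manifolds [18]. That application has since received a shorter proof [19], which relies on a curvature condition. For the formula itself, all proofs known to us go through the lemma of [2].

The setting is as follows. Let $P_X,P_Y$ be probability measures on Polish spaces $\mathcal X,\mathcal Y$, and let $c:\mathcal X\times\mathcal Y\to[0,\infty)$ be lower semicontinuous. Put $c_n(x^n,y^n)=\sum_{k=1}^n c(x_k,y_k)$ and

$$
A^t=\{y^n: c_n(x^n,y^n)\le t\text{ for some }x^n\in A\},\qquad
\Gamma^{(n)}(a,t)=\inf_{A:\,P_X^{\otimes n}(A)\ge a}P_Y^{\otimes n}(A^t).
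$$

If $A$ is Borel, then $A^t$ is analytic and so universally measurable. The infimum may run over Borel sets or over closed sets, since our inequalities hold for all Borel sets and our constructions are closed. For $\alpha,\tau\ge0$, the isoperimetric and concentration exponents are

$$
E_0^{(n)}(\alpha,\tau)=-\frac1n\log\Gamma^{(n)}(e^{-n\alpha},n\tau),\qquad
E_1^{(n)}(\alpha,\tau)=-\frac1n\log\bigl(1-\Gamma^{(n)}(e^{-n\alpha},n\tau)\bigr).
$$

### A. Our Contributions

We prove every statement of the two main results of [17], Theorems 1 and 5, without using any result of [2], [3], or [17].

1. We replace the inherently typical subset lemma by a one-paragraph lemma on Lagrange multipliers (Lemma 2). The reductions to finite and compact alphabets then disappear. For bounded costs, our error terms do not depend on the spaces. By comparison, the lemma of [2] needs a parameter of size at least $2^{16|\mathcal X|^2}$; see the discussion in [12].
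2. We analyze the typical sets of [17] once, for both regimes (Lemma 1). This removes the uniform continuity assumption on the transport cost.
3. The upper bound on $E_0^{(n)}$ now covers unbounded costs together with noncompact supports, a case left open in [17, Remark 4], under a moment condition. An example shows that the bound can fail without it.

Several ingredients are borrowed. Conditioning a product measure on a set, coupling coordinate by coordinate, and summing Pinsker's inequality along the chain rule are Marton's ideas [13]; see [5] for a recent study of such couplings. Our proof of the dimension-free bound is her argument as used in [17], only condensed. Treating the one-step conditional laws as the auxiliary variable, and passing to a polynomial fraction of the set, go back to [2]. Splitting a budget by a common price is classical [10] and is a standard tool in online allocation [8]. What we add is the observation that only this price has to be fixed by the pigeonhole principle, rather than a joint type.

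### B. Organization

Section I-C collects notation and the standard facts we use. Section II states the two theorems and compares them with [17]. Sections III and IV prove them.

### C. Notations

#### 1) Probability Theory

We write $[n]=\{1,\dots,n\}$ and $x^k=(x_1,\dots,x_k)$. The space $\mathcal P(\mathcal X)$ of probability measures carries the weak topology, and $\|\mu-\mu'\|=\sup_S|\mu(S)-\mu'(S)|$. The *one-step laws* of $Q\in\mathcal P(\mathcal X^n)$ are fixed Borel versions $\mu_k=\mu_k(\cdot\,|x^{k-1})$ of the conditional laws of $X_k$ given $X^{k-1}$.

#### 2) Information Theory

The following facts can be found in [7], [9]. The relative entropy $D(\cdot\|P)$ is convex and has compact sublevel sets, and $D(P(\cdot|A)\|P)=-\log P(A)$. If $Q,Q'$ have one-step laws $\mu_k,\mu_k'$, the chain rule reads

$$
D(Q\|Q')=\mathbb E_Q\sum_k D(\mu_k\|\mu_k'). \tag{1}
$$

For any measures $\mu_k,\mu_k'$, the inequalities of Pinsker and Cauchy–Schwarz give

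$$
\sum_{k=1}^n\|\mu_k-\mu_k'\|\le\Bigl(\frac n2\sum_{k=1}^nD(\mu_k\|\mu_k')\Bigr)^{1/2}. \tag{2}
$$

For any event $S$, the data processing inequality gives

$$
-Q(S)\log P(S)\le D(Q\|P)+\log2. \tag{3}
$$

A *weight vector* $q=(q_w)_{w\in[m]}$ has finitely many positive entries with sum one. For $\boldsymbol\mu\in\mathcal P(\mathcal X)^m$, put $D_q(\boldsymbol\mu\|P)=\sum_wq_wD(\mu_w\|P)$.

Given $q$, split $[n]$ into $m$ blocks of sizes $n_w$ with $n_w/n\to q_w$. Let $\mathsf L(x^n)=(\mathsf L_w(x^n))_{w\in[m]}$ list the empirical measures of the blocks. Sanov's theorem for independent blocks [7, Theorem 6.2.10 and Exercise 4.2.7] states that, for open $\mathcal O$ and closed $\mathcal F$,

$$
\begin{aligned}
\limsup_{n\to\infty}-\tfrac1n\log P^{\otimes n}(\mathsf L\in\mathcal O)&\le\inf_{\mathcal O}D_q(\cdot\|P),\\
\liminf_{n\to\infty}-\tfrac1n\log P^{\otimes n}(\mathsf L\in\mathcal F)&\ge\inf_{\mathcal F}D_q(\cdot\|P).
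\end{aligned}\tag{4}
$$

#### 3) Optimal Transport

Let $\mathsf C(\mu,\nu)\in[0,\infty]$ be the least value of $\mathbb E\,c(X,Y)$ over couplings of $\mu$ and $\nu$. The minimum is attained, and $\mathsf C$ is jointly convex and lower semicontinuous [15, Theorems 4.1 and 5.10]. Put $\mathsf C_q(\boldsymbol\mu,\boldsymbol\nu)=\sum_wq_w\mathsf C(\mu_w,\nu_w)$. If $0\le c\le1$, gluing a maximal coupling of $(\mu,\mu')$ to an optimal coupling of $(\mu',\nu)$ gives

$$
\mathsf C(\mu,\nu)\le\mathsf C(\mu',\nu)+\|\mu-\mu'\|. \tag{5}
$$

Measurability is handled by the following selection theorem [6, Corollary 1]. Let $S$ be a Borel subset of a product of two Polish spaces, with nonempty $\sigma$-compact sections $S_z$. Let $f:S\to\mathbb R$ be Borel, and suppose each $f(z,\cdot)$ is lower semicontinuous and attains its minimum on $S_z$. Then a minimizer can be chosen as a Borel function of $z$. Composing with $\arctan$ allows $f$ to take the value $+\infty$.

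The couplings of $(\mu,\nu)$ form a compact set, so an optimal one can be chosen as a Borel function of $(\mu,\nu)$. Now let $\mu_k\in\mathcal P(\mathcal X)$ and $\nu_k\in\mathcal P(\mathcal Y)$ be Borel functions of $(x^{k-1},y^{k-1})$. Their *sequential coupling* draws $(X_k,Y_k)$, given the past, from this optimal coupling of $(\mu_k,\nu_k)$. Thus

$$
\mathbb E\bigl[c(X_k,Y_k)\mid X^{k-1},Y^{k-1}\bigr]=\mathsf C(\mu_k,\nu_k). \tag{6}
$$

If the $\mu_k$ are the one-step laws of $Q$, then $X^n\sim Q$, and likewise for $Y^n$.

## II. Main Results

Throughout, $\inf\emptyset=+\infty$. In the notation of [17], the triple $(q,\boldsymbol\mu,\boldsymbol\nu)$ is $(Q_W,Q_{X|W},Q_{Y|W})$.

### A. Asymptotic Concentration Exponent

Let

$$
\breve\phi(\alpha,\tau)=\inf_{q,\boldsymbol\mu,\boldsymbol\nu}\bigl\{D_q(\boldsymbol\nu\|P_Y):\ D_q(\boldsymbol\mu\|P_X)\le\alpha,\ \mathsf C_q(\boldsymbol\mu,\boldsymbol\nu)>\tau\bigr\},
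$$

and let $\breve\varphi(\tau)=\breve\phi(0,\tau)$. On $[0,\infty)\times\mathbb R$, the function $\breve\phi$ is the lower convex envelope of the same infimum restricted to $m=1$.

**Theorem 1** (Concentration Exponent). *Let $\tau\ge0$.*

1. *For all $\alpha\ge0$ and $n\ge1$, we have $E_1^{(n)}(\alpha,\tau)\ge\breve\phi(\alpha,\tau)$.*
2. *For all $\alpha>0$, we have $\lim_{n\to\infty}E_1^{(n)}(\alpha,\tau)=\breve\phi(\alpha,\tau)$.*
3. *If $e^{-o(n)}\le a_n\le1-e^{-o(n)}$ and $\alpha_n=-\frac1n\log a_n$, then*

$$
\lim_{\alpha\downarrow0}\breve\phi(\alpha,\tau)\le\liminf_{n\to\infty}E_1^{(n)}(\alpha_n,\tau)\le\limsup_{n\to\infty}E_1^{(n)}(\alpha_n,\tau)\le\breve\varphi(\tau).
$$

This contains [17, Theorem 1]. There, Statements 2 and 3 are proved in the interior of the effective domain and under a uniform continuity assumption on $\mathsf C$ (Assumption 1 of [17]).

### B. Asymptotic Isoperimetric Exponent

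Let

$$
\psi(\alpha,\tau)=\sup_{q,\boldsymbol\mu:\,D_q(\boldsymbol\mu\|P_X)\le\alpha}\ \ \inf_{\boldsymbol\nu:\,\mathsf C_q(\boldsymbol\mu,\boldsymbol\nu)\le\tau}D_q(\boldsymbol\nu\|P_Y).
$$

This function is nondecreasing in $\alpha$ and nonincreasing in $\tau$. Write $\psi(\alpha,\tau-)=\lim_{\tau'\uparrow\tau}\psi(\alpha,\tau')$, which is $+\infty$ at $\tau=0$. Write $\tau_0(\alpha)=\inf\{\tau\ge0:\psi(\alpha,\tau)<\infty\}$.

**Assumption E** (Exponential Moments). There are Borel functions $u:\mathcal X\to[0,\infty]$ and $v:\mathcal Y\to[0,\infty]$ such that $c(x,y)\le u(x)+v(y)$, and such that $\int e^{su}\,dP_X$ and $\int e^{sv}\,dP_Y$ are finite for every $s>0$.

**Theorem 2** (Isoperimetric Exponent). *Let $\tau\ge0$.*

1. *Under Assumption E, for all $\alpha\ge0$, we have $\limsup_{n\to\infty}E_0^{(n)}(\alpha,\tau)\le\psi(\alpha,\tau-)$.*
2. *For all $\alpha>0$, we have $\liminf_{n\to\infty}E_0^{(n)}(\alpha,\tau)\ge\psi(\alpha,\tau)$.*
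3. *Under Assumption E, if $\alpha>0$ and $\tau\ne\tau_0(\alpha)$, then $\lim_{n\to\infty}E_0^{(n)}(\alpha,\tau)=\psi(\alpha,\tau)$.*

*Remark 1.* Theorem 2 contains all four parts of [17, Theorem 5].

Parts 3 and 4 there are our Statement 2, restricted to the interior of the effective domain and to special costs. Part 2 is the upper bound $\lim_{\alpha'\downarrow\alpha}\psi(\alpha',\tau-)$ for a class of bounded costs. It follows from our Statement 1 because bounded costs satisfy Assumption E.

Part 1 has the conclusion of our Statement 1 under the following hypotheses:

- $P_X$ is carried by a compact set $S$.
- $c\le c_{\mathcal X}+c_{\mathcal Y}$ for real measurable functions with $\int\exp(c_{\mathcal Y}^2)\,dP_Y<\infty$.
- $c(x,y)\le c(x',y)+\delta(\epsilon)$ whenever $d(x,x')\le\epsilon$, where $\delta$ is finite and $\delta(\epsilon)\to0$ as $\epsilon\downarrow0$.

These imply Assumption E. Cover $S$ by finitely many unit balls with centers $z_j$. Take $u=\delta(1)+\max_j|c_{\mathcal X}(z_j)|$ on $S$ and $u=\infty$ off $S$. Take $v=|c_{\mathcal Y}|$, and note that $sv\le s^2/4+v^2$.

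Assumption E also covers new cases, such as Gaussian measures on $\mathbb R$ with $c=|x-y|^p$ and $0<p<2$. The same type of condition governs Sanov's theorem in the Wasserstein metric [16]. The next example shows that "every $s>0$" cannot be weakened to "some $s>0$".

**Example 1.** Let $\mathcal X=\mathcal Y=\{1,2,4,8,\dots\}$ and $c(x,y)=|x-y|$. Let $P_X=P_Y=P$, where $P(x)=e^{-x}/Z$ and the normalizing constant satisfies $Z<1$. Fix $0<\tau<1/2$.

If $n$ is a power of two, the set $A=\{x^n:x_1=n\}$ has probability $e^{-n}/Z$ and satisfies $A^{n\tau}=A$. Hence $\limsup_nE_0^{(n)}(1,\tau)\ge1$.

On the other hand, the variational formula for entropy gives $\int x\,d\mu\le2D(\mu\|P)+2\log\int e^{x/2}dP$. So there is a constant $\kappa\ge1$ with $\sum_wq_w\mathsf C(\mu_w,P)\le\kappa$ whenever $D_q(\boldsymbol\mu\|P)\le1$. For $s\in[0,1]$, the choice $\nu_w=(1-s)\mu_w+sP$ and convexity give $\psi(1,s\kappa)\le1-s$. Therefore $\psi(1,\tau-)\le1-\tau/\kappa<1$, and the upper bound fails.

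## III. Proof of Theorem 1

### A. Statement 1

Let $P_X^{\otimes n}(A)\ge e^{-n\alpha}$. Let $B$ be a Borel subset of the complement of $A^{n\tau}$ with the same probability as that complement. We may assume this probability is positive.

Let $\mu_k$ and $\nu_k$ be the one-step laws of $P_X^{\otimes n}(\cdot|A)$ and $P_Y^{\otimes n}(\cdot|B)$, and couple them sequentially. Then $c_n(X^n,Y^n)>n\tau$ almost surely. If $K$ is an independent uniform index in $[n]$, then (1) and (6) give

$$
\mathbb E\,D(\mu_K\|P_X)\le\alpha,\qquad
\mathbb E\,\mathsf C(\mu_K,\nu_K)>\tau,\qquad
\mathbb E\,D(\nu_K\|P_Y)=-\tfrac1n\log P_Y^{\otimes n}(B).
$$

The middle inequality persists when $\mathsf C$ is replaced by $\min\{\mathsf C,M\}$ for large $M$. The mean of an integrable random vector in $\mathbb R^3$ is a finite convex combination of its values. So the three relations also hold with a finite weighted average in place of the expectation. This shows $\breve\phi(\alpha,\tau)\le-\frac1n\log P_Y^{\otimes n}(B)$. ∎

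### B. Statement 2

The next lemma supplies the extremal sets for both theorems.

**Lemma 1** (Separation). *Fix $q$, $\boldsymbol\mu$, and $\tau\ge0$. Let $\mathcal K\subseteq\mathcal P(\mathcal Y)^m$ be a nonempty compact set on which $\mathsf C_q(\boldsymbol\mu,\cdot)>\tau$. Then there are an open set $\mathcal V\supseteq\mathcal K$ and closed sets $A_n\subseteq\mathcal X^n$ such that $A_n^{n\tau}$ is disjoint from $\{\mathsf L\in\mathcal V\}$ for all large $n$. Moreover:*

*(a) If $\alpha>0$ and $D_q(\boldsymbol\mu\|P_X)\le\alpha$, then $P_X^{\otimes n}(A_n)\ge e^{-n\alpha}$ for all large $n$.*

*(b) If every $\mu_w$ equals $P_X$, then $P_X^{\otimes n}(A_n)\ge1-e^{-\gamma n}$ for some $\gamma>0$ and all large $n$.*

*Proof.* By lower semicontinuity and compactness, there is $\tau_1>\tau$ such that $\{\boldsymbol\mu\}\times\mathcal K$ lies in the open set $\{\mathsf C_q>\tau_1\}$. By the tube lemma, this open set contains $\mathcal U\times\mathcal V$ for some closed neighborhood $\mathcal U$ of $\boldsymbol\mu$ and some open $\mathcal V\supseteq\mathcal K$.

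Put $A_n=\{\mathsf L\in\mathcal U\}$, which is closed because $\mathsf L$ is continuous. If $x^n\in A_n$ and $\mathsf L(y^n)\in\mathcal V$, then for large $n$,

$$
c_n(x^n,y^n)\ge\sum_wn_w\,\mathsf C\bigl(\mathsf L_w(x^n),\mathsf L_w(y^n)\bigr)\ge\tau_1\min_w\frac{n_w}{q_w}>n\tau.
$$

For (a), the interior of $\mathcal U$ contains $((1-s)\mu_w+sP_X)_w$ for small $s>0$. There $D_q(\cdot\|P_X)\le(1-s)\alpha<\alpha$, so the first bound in (4) applies.

For (b), the function $D_q(\cdot\|P_X)$ has compact sublevel sets and vanishes only at $\boldsymbol\mu$. Its infimum outside the interior of $\mathcal U$ is therefore positive, so the second bound in (4) applies. ∎

Now let $(q,\boldsymbol\mu,\boldsymbol\nu)$ be feasible for $\breve\phi(\alpha,\tau)$. Lemma 1(a) with $\mathcal K=\{\boldsymbol\nu\}$ gives

$$
1-\Gamma^{(n)}(e^{-n\alpha},n\tau)\ge P_Y^{\otimes n}(\mathsf L\in\mathcal V)
$$

for large $n$. By (4), $\limsup_nE_1^{(n)}(\alpha,\tau)\le D_q(\boldsymbol\nu\|P_Y)$. Take the infimum over feasible triples and combine with Statement 1. ∎

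### C. Statement 3

Since $\alpha_n\to0$ and $\breve\phi$ is nonincreasing in $\alpha$, Statement 1 gives the lower bound. A triple feasible for $\breve\phi(0,\tau)$ has $\mu_w=P_X$ for all $w$. Lemma 1(b) then gives $P_X^{\otimes n}(A_n)\ge a_n$ for large $n$, and the upper bound follows as in Statement 2. ∎

## IV. Proof of Theorem 2

### A. Statement 1

#### 1) Bounded Cost

**Proposition 1.** *Let $c$ be bounded, let $\alpha,\tau\ge0$ and $\epsilon>0$, and suppose $\psi(\alpha,\tau)<\beta<\infty$. Then, as $n\to\infty$,*

$$
P_Y^{\otimes n}\bigl(A^{n(\tau+\epsilon)}\bigr)\ge\exp\bigl(-n\beta-O(\sqrt{n\log n})\bigr)
$$

*uniformly over Borel sets $A$ with $P_X^{\otimes n}(A)\ge e^{-n\alpha-1}$.*

After rescaling $c$, $\tau$, and $\epsilon$, we may assume $0\le c\le1$.

We want to move a random point of $A$, one coordinate at a time, to a nearby point whose law has small relative entropy. The definition of $\psi$ provides good target laws along a given path $x^n$, but they depend on the whole path. Steps 1 and 2 remove this dependence on the future, and Step 3 performs the move.

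**Step 1: A Short List of Rules**

**Lemma 2.** *Let $0\le c\le1$, $n\ge1$, $b\ge0$, and $N=n^2\lceil b+1\rceil$. There are Borel maps $\sigma_{i,k}:\mathcal P(\mathcal X)\to\mathcal P(\mathcal Y)$, for $0\le i\le N$ and $k\in[n]$, with the following property. Whenever measures $\mu_k,\nu_k^*$ and a real number $t$ satisfy*

$$
\sum_kD(\nu_k^*\|P_Y)\le b,\qquad\sum_k\mathsf C(\mu_k,\nu_k^*)\le t, \tag{7}
$$

*there is an index $i$ for which the measures $\nu_k=\sigma_{i,k}(\mu_k)$ satisfy*

$$
\sum_kD(\nu_k\|P_Y)\le b+1,\qquad\sum_k\mathsf C(\mu_k,\nu_k)\le t+1. \tag{8}
$$

*Proof.* Give each coordinate a price. Start all prices at zero and raise them by $1/n$, one coordinate at a time, in cyclic order. After $i$ raises, coordinate $k$ has price

$$
\lambda_{i,k}=\frac1n\Bigl\lfloor\frac{i+k-1}{n}\Bigr\rfloor\in\Bigl[\lambda_i,\lambda_i+\frac1n\Bigr],\qquad\text{where }\lambda_i=\lambda_{i,1}.
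$$

Let $\sigma_{i,k}(\mu)$ minimize $\nu\mapsto D(\nu\|P_Y)+\lambda_{i,k}\mathsf C(\mu,\nu)$. This function has compact sublevel sets, so a minimizer exists. The selection theorem, applied on the $\sigma$-compact set $\{D(\cdot\|P_Y)<\infty\}$, makes the choice Borel.

Let $B_i$ and $T_i$ be the two sums in (8) under rule $i$. Compare each minimizer with $\nu_k^*$ and sum over $k$. Since $\mathsf C\le1$,

$$
B_i+\lambda_iT_i\le\sum_k\bigl[D(\nu_k^*\|P_Y)+\lambda_{i,k}\mathsf C(\mu_k,\nu_k^*)\bigr]\le b+\lambda_it+1. \tag{9}
$$

As $\lambda_N\ge b+1$, this gives $T_N\le t+1$. Let $i$ be the first index with $T_i\le t+1$. If $i=0$, then $\lambda_i=0$. If $i>0$, then rules $i-1$ and $i$ differ in the price of only one coordinate. Using the same selection for equal prices, we get $T_i\ge T_{i-1}-1>t$. In both cases (9) yields $B_i\le b+1$. ∎

**Step 2: One Rule Works on a Polynomial Fraction of $A$**

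Let $Q=P_X^{\otimes n}(\cdot|A)$, with one-step laws $\mu_k$. By (1), $\mathbb E_Q\sum_kD(\mu_k\|P_X)\le n\alpha+1$. By Markov's inequality, the set

$$
A'=\Bigl\{x^n\in A:\sum_kD(\mu_k\|P_X)\le n\alpha+2\Bigr\}
$$

satisfies $Q(A')\ge1/(n\alpha+2)$.

Fix $x^n\in A'$. Put $s=2/(n\alpha+2)\le1$ and $\mu_k'=(1-s)\mu_k+sP_X$. Convexity and (2) give

$$
\sum_kD(\mu_k'\|P_X)\le n\alpha,\qquad
\sum_k\|\mu_k-\mu_k'\|=s\sum_k\|\mu_k-P_X\|\le s\sqrt{n/s}\le\sqrt n.
$$

Apply the definition of $\psi(\alpha,\tau)$ to $(\mu_k')_{k\in[n]}$ with uniform weights. We obtain measures $\nu_k^*$ with $\sum_kD(\nu_k^*\|P_Y)\le n\beta$ and $\sum_k\mathsf C(\mu_k',\nu_k^*)\le n\tau$. By (5), condition (7) holds with

$$
b=n\beta,\qquad t=n\tau+\sqrt n.
$$

Let $G_i$ be the Borel set of all $x^n\in A$ at which rule $i$ satisfies (8). By Lemma 2, the sets $G_0,\dots,G_N$ cover $A'$. So one of them, $G=G_i$, satisfies

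$$
-\log Q(G)\le\log\bigl[(N+1)(n\alpha+2)\bigr]=O(\log n). \tag{10}
$$

Fix this $i$ and put $\nu_k=\sigma_{i,k}(\mu_k)$. Each $\nu_k$ is now a Borel function of $x^{k-1}$ alone, and (8) holds at every point of $G$.

**Step 3: Coupling**

Let $\tilde\mu_k$ be the one-step laws of $Q(\cdot|G)$, and let $(X^n,Y^n)$ be the sequential coupling of $(\tilde\mu_k,\nu_k)$. Then $X^n\in G\subseteq A$ almost surely.

We first bound the entropy of the law $R$ of $Y^n$. Its one-step laws are $\mathbb E[\nu_k\mid Y^{k-1}]$. So (1), convexity, and (8) give

$$
D(R\|P_Y^{\otimes n})\le\mathbb E\sum_kD(\nu_k\|P_Y)\le n\beta+1. \tag{11}
$$

We next bound the cost. By (6),

$$
c_n(X^n,Y^n)=\sum_k\mathsf C(\tilde\mu_k,\nu_k)+\Delta,
$$

where $\Delta$ is a sum of $n$ martingale differences bounded by $1$. Hence $\mathbb E|\Delta|\le\sqrt n$. By (5) and (8), almost surely,

$$
c_n(X^n,Y^n)\le n\tau+\sqrt n+1+\sum_k\|\tilde\mu_k-\mu_k\|+|\Delta|.
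$$

By (1), $\mathbb E\sum_kD(\tilde\mu_k\|\mu_k)=-\log Q(G)$. So (2), Jensen's inequality, and (10) give $\mathbb E\sum_k\|\tilde\mu_k-\mu_k\|=O(\sqrt{n\log n})$. Markov's inequality now yields

$$
R\bigl(A^{n(\tau+\epsilon)}\bigr)\ge\mathbb P\bigl\{c_n(X^n,Y^n)\le n(\tau+\epsilon)\bigr\}\ge1-O\bigl(\sqrt{(\log n)/n}\bigr).
$$

Combining this with (3) and (11), we obtain for large $n$

$$
-\log P_Y^{\otimes n}\bigl(A^{n(\tau+\epsilon)}\bigr)\le\frac{n\beta+1+\log2}{1-O(\sqrt{(\log n)/n})}=n\beta+O(\sqrt{n\log n}).
$$

The implied constants depend only on $\alpha$, $\beta$, and $\epsilon$. This proves Proposition 1. ∎

#### 2) General Cost

Suppose Assumption E holds. We may assume $\psi(\alpha,\tau-)<\infty$. Fix a finite $\beta>\psi(\alpha,\tau-)$, choose $\tau'\in[0,\tau)$ with $\psi(\alpha,\tau')<\beta$, and put $\epsilon=(\tau-\tau')/3$.

Let $s=(\alpha+\beta+2)/\epsilon$. By dominated convergence, there is $M>0$ such that $\int e^{s(u-M)_+}dP_X$ and $\int e^{s(v-M)_+}dP_Y$ are both at most $e$. By Chernoff's bound, each of the sets

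$$
F_X=\Bigl\{x^n:\sum_k(u(x_k)-M)_+>n\epsilon\Bigr\},\qquad
F_Y=\Bigl\{y^n:\sum_k(v(y_k)-M)_+>n\epsilon\Bigr\}
$$

has probability at most $e^{-n(\alpha+\beta+1)}$.

The cost $\hat c=\min\{c,2M\}$ is bounded and lower semicontinuous. Since $\hat c\le c$, its function $\psi$ is at most that of $c$. Also,

$$
c(x,y)\le\hat c(x,y)+(u(x)-M)_++(v(y)-M)_+. \tag{12}
$$

Let $P_X^{\otimes n}(A)\ge e^{-n\alpha}$. Then $P_X^{\otimes n}(A\setminus F_X)\ge e^{-n\alpha-1}$. Let $S$ be the $n(\tau'+\epsilon)$-enlargement of $A\setminus F_X$ under $\hat c$. By (12), $S\setminus F_Y\subseteq A^{n\tau}$. Proposition 1, applied to $\hat c$, therefore gives

$$
P_Y^{\otimes n}(A^{n\tau})\ge e^{-n\beta-o(n)}-e^{-n(\beta+1)}
$$

uniformly in $A$. Hence $\limsup_nE_0^{(n)}(\alpha,\tau)\le\beta$. Let $\beta\downarrow\psi(\alpha,\tau-)$. ∎

### B. Statement 2

Since $E_0^{(n)}\ge0$, we may assume $\psi(\alpha,\tau)>0$. Let $0\le\beta<\psi(\alpha,\tau)$. By the definition of $\psi$, there are $q$ and $\boldsymbol\mu$ with $D_q(\boldsymbol\mu\|P_X)\le\alpha$ such that $\mathsf C_q(\boldsymbol\mu,\cdot)>\tau$ on the compact set

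$$
\mathcal K=\{\boldsymbol\nu:D_q(\boldsymbol\nu\|P_Y)\le\beta\}.
$$

Lemma 1(a) gives $\Gamma^{(n)}(e^{-n\alpha},n\tau)\le P_Y^{\otimes n}(\mathsf L\notin\mathcal V)$ for large $n$. The complement of $\mathcal V$ is closed and misses $\mathcal K$, so (4) gives $\liminf_nE_0^{(n)}(\alpha,\tau)\ge\beta$. Let $\beta\uparrow\psi(\alpha,\tau)$. ∎

### C. Statement 3

If $\tau<\tau_0(\alpha)$, then $\psi(\alpha,\tau)=\infty$ and Statement 2 suffices. Since $D_q$ and $\mathsf C_q$ are convex in $\boldsymbol\nu$, the inner infimum in $\psi$ is convex in $\tau$, and so is the supremum $\psi(\alpha,\cdot)$. This function is finite on $(\tau_0(\alpha),\infty)$ and therefore continuous there. On that interval the bounds in Statements 1 and 2 agree. ∎
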